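\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\DM}{\operatorname{\mathbf{DM}}}
\newcommand{\HI}{\operatorname{\mathbf{HI}}}
\newcommand{\NST}{\operatorname{\mathbf{NST}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\eff}{{\mathrm{eff}}}
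\newcommand{\gm}{{\mathrm{gm}}}
\newcommand{\nr}{{\mathrm{nr}}}
\newcommand{\Nis}{{\mathrm{Nis}}}
\newcommand{\bir}{{\mathrm{o}}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\colim}{\varinjlim}

\newtheorem{Th}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[The unramified part of a torsion sheaf]{Torsion motivic sheaves are determined by their unramified part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the complex numbers, we prove that a torsion homotopy invariant sheaf with transfers and its unramified part have the same Ext groups, in all degrees, with values in any geometric motive. In particular, Galois cohomology is the motivic double dual of unramified cohomology, and the functor $R_\nr$ of Kahn and Sujatha is conservative on torsion geometric motives. We also construct nonzero birational sheaves which no geometric motive detects.
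\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $\DM^\eff$ be the unbounded category of effective motivic complexes over a perfect field $F$. Its heart $\HI$ consists of the homotopy invariant Nisnevich sheaves with transfers. Such a sheaf is \emph{birational} if it inverts dense open immersions. Kahn and Sujatha \cite{KS1} showed that birational motivic complexes form a full subcategory $\DM^\bir\subset\DM^\eff$, whose inclusion has a left $t$-exact right adjoint $R_\nr$. For $\sF\in\HI$, the sheaf $\sF_\nr=R^0_\nr\sF$ is the largest birational subsheaf of $\sF$. If $\sF$ is the sheaf $\sH^n$ associated to $U\mapsto H^n_{\text{\rm\'et}}(U,\mu_m^{\otimes n})$, then $\sF_\nr$ is classical unramified cohomology.

In \cite{KS2} they computed the first sheaves $R^q_\nr\bG_m$ and $R^q_\nr\sK_2$ in terms of algebraic cycles. Since then, Kumallagov \cite{Ku} has studied the behaviour of these functors on infinite direct sums, and the work of Tian and Xu \cite[Cor. 1.8]{TX} implies that $R^2_\nr\bG_m$ vanishes on rationally connected complex varieties.

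Here we ask how much of a sheaf survives in its birational invariants. One would expect very little: $\sF_\nr$ is defined by discarding every section with a nonzero residue, and $(\bG_m)_\nr$ is the constant sheaf $F^*$. We show that, for torsion sheaves, \emph{nothing is lost}.

From now on, \emph{$F$ is algebraically closed and of infinite transcendence degree over its prime field}, for example $F=\C$. Let $p$ be its exponential characteristic. The integers $m$ and the primes $l$ are always prime to $p$, and ``torsion'' means ``torsion prime to $p$''. A subfield $k\subset F$ is \emph{small} if it is algebraically closed and of finite transcendence degree over the prime field. An object of $\DM^\eff$ is \emph{small} if it comes from a small subfield by extension of scalars. This is a mild condition. It holds for geometric motives, for their cohomology sheaves, for $\sK_n$ and $\sH^n$, and for anything defined over the prime field.

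\begin{Th}\label{T1}
Let $\sF\in\HI$ be a torsion sheaf and let $C\in\DM^\eff$ be small. For all $q\in\Z$, restriction to $\sF_\nr$ gives an isomorphism
\[\DM^\eff(\sF,C[q])\iso\DM^\eff(\sF_\nr,C[q])=\DM^\bir(\sF_\nr,R_\nr C[q]).\]
\end{Th}

No finiteness condition is imposed on $\sF$. Here are the main consequences.

\begin{Th}\label{T2}\
\begin{enumerate}
\item[(i)] The functor $\sF\mapsto\sF_\nr$ is fully faithful on small torsion sheaves.
\item[(ii)] The functor $R_\nr$ is conservative on the torsion objects of $\DM^\eff_\gm$.
\item[(iii)] In the category $\DM$ of not necessarily effective motives, $\sH^n$ is the double dual of $\sH^n_\nr$.
\item[(iv)] For $i,j\ge0$, we have
\[\DM^\bir(\sH^i_\nr,R_\nr\sH^j[q])\simeq
\begin{cases}
\Z/m&\text{if $j=i$ and $q=0,1$,}\\
\Z/m&\text{if $j=i-1$ and $q=2,3$,}\\
0&\text{otherwise.}
\end{cases}\]
\end{enumerate}
\end{Th}

In characteristic $0$, part (i) says that a small torsion sheaf, with all its ramified sections and their residues, is determined by its values on smooth \emph{projective} varieties and the action of correspondences on them. There is a counterpart for the motives of open varieties. We write $M/m=M\otimes\Z/m$.

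\begin{Th}\label{T3}
Suppose $p=1$. Let $U$ be a smooth $F$-variety and $k$ a small subfield. For every $m$ there are a smooth projective $F$-variety $W$ and a morphism $M(W)/m\to M(U)/m$ such that the induced map
\[H^*(U,C/m)\to H^*(W,C/m)\]
is injective for every $C\in\DM^\eff$ defined over $k$. If $U$ is affine, we may take $\dim W=\dim U$.
\end{Th}

So a single motivic correspondence embeds the \'etale cohomology and all the higher Chow groups of $U$, with coefficients $\Z/m$, into those of $W$.

Call $\sZ\in\HI$ \emph{invisible} if $\DM^\eff(\sZ,C[q])=0$ for all small $C$ and all $q$. Theorem \ref{T1} says that $\sF/\sF_\nr$ is invisible. There are many other examples:

\begin{Th}\label{T4}
Every simple torsion object of $\HI$ is either invisible or isomorphic to a constant sheaf $\Z/l$. In particular, let $X$ be a connected smooth projective variety. If the sheaf $\underline{CH}_0(X)/l$ is not constant, it has a nonzero invisible quotient.
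\end{Th}

Thus the complexes $R_\nr\sK_n$ and $R_\nr\sH^n$ do not cogenerate $\DM^\bir$: they all miss some birational sheaves generated by a single section.

Finally, it is asked in \cite[\S 2]{KS2} whether the $R^q_\nr$ are the derived functors of $R^0_\nr$. They are not:

\begin{Th}\label{T5}
If $F=\C$, then $R^2_\nr\sI\ne0$ for every $\sI\in\HI$ containing $\bG_m$, in particular for some injective $\sI$.
\end{Th}

\begin{rks}
1) Neither hypothesis of Theorem \ref{T1} can be dropped: take $\sF=C=\bG_m$, or $\sF=\sH^1$ and $C=\sF/\sF_\nr$. The rational analogue of Theorem \ref{T3} fails for $U=\A^1-\{0\}$, for reasons of weights.

2) Theorem \ref{T2} (i) concerns sheaves. We have not been able to prove that $R_\nr$ is fully faithful on all torsion geometric motives; see \S\ref{s.q}.
\end{rks}

The geometric idea behind Theorem \ref{T1} is due to de Jong \cite[\S 7]{dJ}. To reduce the period-index problem for surfaces to the unramified case, he killed the ramification of a Brauer class on the general member of a family whose special member contains the original surface. This was generalised by Starr and de Jong as ``discriminant avoidance'' \cite{SdJ}. A related use of degenerating elliptic curves is due to Gabber \cite[Appendix]{CT}.

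These arguments treat one class at a time, and essentially account for injectivity in Theorem \ref{T1} when $C$ is a sheaf and $q=0$. To obtain bijectivity in all degrees, we make the construction compatible with complexes of finite correspondences (\S\ref{s.nb}) and deduce a general criterion for invisibility (Theorem \ref{t.crit}). We then apply it to Kawamata's coverings \cite{Ka}. The proof of Theorem \ref{T4} uses a second degeneration of the same family, in the spirit of Koll\'ar \cite{Ko} and Benoist--Ottem \cite{BO}.

\section{Some results on motivic sheaves}

We collect the known facts that we use. Cohomology is Nisnevich cohomology, $\NST$ is the category of Nisnevich sheaves with transfers, and $L(X)\in\NST$ is the sheaf represented by $X$. A subobject in $\NST$ of an object of $\HI$ lies in $\HI$. Evaluation at a function field is exact on $\NST$. For $M,C\in\DM^\eff$, the object $C/m$ is killed by $m$, and $\Hom(M/m,C[1])\simeq\Hom(M,C/m)$.

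\begin{lemma}\label{l.HI}
Let $\sF\in\HI$.

a) If $X$ is smooth and connected, $\sF(X)$ is the subgroup of $\sF(F(X))$ formed by the sections which extend to every point of codimension $1$. In particular, $\sF=0$ if $\sF$ vanishes on all function fields.

b) If $X$ is smooth and projective, the sheaf $h_0^\Nis(X)=\underline{CH}_0(X)$ is birational, with value $CH_0(X_K)$ at a function field $K$. Hence $\sF_\nr(X)=\sF(X)$.
\end{lemma}

\begin{proof}
See \cite[Th. 4.37]{V1} for a) and \cite[\S 2.1]{KS1} for b).
\end{proof}

Let $k\subset k'$ be an extension of algebraically closed fields. Then $k'$ is the filtered union of its smooth $k$-subalgebras $R$. Extension of scalars $C\mapsto C_{k'}$ is $t$-exact and is computed by passing to the limit; see \cite{Su} and \cite[\S 4.3]{CD}. Precisely, let $Y$ be a bounded complex of smooth schemes and finite correspondences over one such subalgebra $R_0$. Then
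\begin{equation}\label{eq.cont}
\Hom_{k'}(M(Y\otimes_{R_0}k'),C_{k'})=\colim_{R\supset R_0}\Hom_k(M(Y\otimes_{R_0}R),C).
\end{equation}
It follows that $\uHom(M(X),C)$ is small if $C$ is small and $X$ is a smooth variety.

The next lemma is Suslin's rigidity, in the form of \cite[\S 4]{SV}.

\begin{lemma}\label{l.rig}
Let $A$ be a bounded complex of smooth $k$-varieties and finite correspondences, and let $C\in\DM^\eff(k)$ be killed by $m$. Then
\[\Hom_k(M(A),C)\iso\Hom_{k'}(M(A_{k'}),C_{k'}).\]
\end{lemma}

\begin{proof}
Injectivity follows from \eqref{eq.cont}, since each $T=\Spec R$ has a $k$-point $x$. An element of the right hand side is the value of some class in $\Hom_k(M(A)\otimes M(T),C)$ at the tautological point $\eta\in T(k')$. Now $\eta-x$ is divisible by $m$ in $\Hom(\Z,M(T_{k'}))$, because the two points lie on the image of a smooth connected curve and generalised Jacobians are $m$-divisible. So this element is also the value at $x$.
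\end{proof}

\begin{lemma}\label{l.ram}
Let $\pi:Y'\to Y$ be a morphism of smooth varieties, and let $Z\subset Y$, $Z'\subset Y'$ be smooth divisors with $\pi^*Z=mZ'$. Then the composition
\[M(Z')(1)[1]\xrightarrow{\partial}M(Y'-Z')\xrightarrow{\pi_*}M(Y-Z)\]
is divisible by $m$. Here $\partial$ is the boundary of the Gysin triangle, whose cone is $M(Y')$.
\end{lemma}

\begin{proof}
By the ramification formula \cite[\S 4]{De}, this composition equals $m\,\partial\circ(\pi|_{Z'})_*(1)[1]$.
\end{proof}

We shall also use Gabber's theorem \cite[Exp. X, Th. 2.1]{ILO}. If $X_0$ is an integral projective $F$-variety and $Z\subsetneq X_0$ is closed, there is an alteration $X\to X_0$ of degree prime to $l$, with $X$ smooth and projective, such that the preimage of $Z$ is the support of a divisor with strict normal crossings.

\section{Neighbourhoods of the zero fibre}\label{s.nb}

\begin{defn}
Let $U$ be a smooth affine variety over an algebraically closed field. A \emph{neighbourhood} of $U$ is an \'etale morphism $V\to U\times\A^1$, with $V$ affine, which is an isomorphism over $U\times\{0\}$. We write $V(t)$ for the fibre of $V$ at a point $t$ of $\A^1$, possibly with values in a larger field.
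\end{defn}

The neighbourhoods of $U$ form a cofiltered category. Their limit $U^h$ is the henselisation of $U\times\A^1$ along $U\times\{0\}$, a regular noetherian affine scheme. We denote by $c_{\A^1}(V',V)$ the group of finite correspondences from $V'$ to $V$ supported on $V'\times_{\A^1}V$.

\begin{lemma}\label{l.lift}
Let $U,U'$ be smooth and affine, and let $V$ be a neighbourhood of $U$. The map
\[\colim_{V'}c_{\A^1}(V',V)\to\colim_{V'}c_{\A^1}(V',U\times\A^1),\]
where $V'$ runs through the neighbourhoods of $U'$, is bijective.
\end{lemma}

\begin{proof}
Put $H={U'}^h$. The two groups are free on the integral closed subschemes of $H\times_{\A^1}V$, resp. of $H\times U$, which are finite and surjective over a component of $H$. A nonempty finite $H$-scheme $Z$ has a nonempty zero fibre $Z(0)$, and $(Z,Z(0))$ is a henselian pair.

Let $Z\subset H\times U$ be a basis element. The affine \'etale morphism
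\[Z_V=Z\times_{U\times\A^1}V\to Z\]
is an isomorphism over $Z(0)$, so it has a section. The image $\tilde Z$ of this section is open and closed in $Z_V$ and contains the zero fibre. It is a basis element mapping isomorphically to $Z$. Any basis element with image $Z$ is a connected subscheme of $Z_V$ which meets the zero fibre. It is therefore contained in $\tilde Z$, hence equal to it. So the map induces a bijection of bases.
\end{proof}

\begin{prop}\label{p.inj}
Let $k\subset F$ be small, and let $A=(U_n\to\dots\to U_0)$ be a complex of smooth affine $k$-varieties and finite correspondences. Let $V_0$ be a neighbourhood of $U_0$.

a) There is a complex $V=(V_n\to\dots\to V_0)$ of finite correspondences over $\A^1$, with $V_i$ a neighbourhood of $U_i$, such that the structural maps form a morphism of complexes $V\to A\times\A^1$.

b) Let $t\in F-k$, and let $C\in\DM^\eff(k)$ be killed by $m$. Then the map
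\[\Hom_F(M(A_F),C_F)\to\Hom_F(M(V(t)),C_F)\]
is injective.
\end{prop}

\begin{proof}
a) Suppose $V$ constructed in degrees $<i$, with differentials $\tilde d_j$. By the surjectivity in Lemma \ref{l.lift}, $d_i\times1$ lifts to some $\tilde d_i\in c_{\A^1}(V_i,V_{i-1})$. If $i\ge2$, the image of $\tilde d_{i-1}\tilde d_i$ in $c_{\A^1}(V_i,U_{i-2}\times\A^1)$ is $0$. By the injectivity in Lemma \ref{l.lift}, $\tilde d_{i-1}\tilde d_i=0$ after refining $V_i$.

b) By Lemma \ref{l.rig}, an element of the kernel comes from a morphism $\alpha:M(A)\to C$ over $k$, which already dies on $V(t)$ over the algebraic closure of $k(t)$. By \eqref{eq.cont}, there is a smooth connected $k$-curve $T$, dominating $\A^1$, such that $\alpha$ dies on the complex $V_T=V\times_{\A^1}T$.

Let $x$ be a point above $0$ on the smooth completion of $T$, and let $u$ be a uniformiser at $x$. Shrinking $T$, we may assume that $x\notin T$ and that $u$ is a unit on $T$. Put $T'=T\cup\{x\}$, and let $N$ be the fibre of $M(T)\to M(T')$. As $u:T'\to\A^1$ is \'etale at $x$ and $u^{-1}(0)=\{x\}$, excision shows that the composition
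\begin{equation}\label{eq.N}
N\to M(T)\xrightarrow{u}M(\A^1-\{0\})\to\Z(1)[1]
\end{equation}
is an isomorphism.

The square of complexes
\[\begin{matrix}
V_T&\longrightarrow&V_{T'}\\
\downarrow&&\downarrow\\
A\times T&\longrightarrow&A\times T'
\end{matrix}\]
is an elementary Nisnevich square in each degree. So its two rows have isomorphic fibres in $\DM^\eff(k)$, and $M(A)\otimes N\to M(A)\otimes M(T)$ factors through $M(V_T)$.

The differentials of $V_T$ are correspondences over $T$. Hence the graph of $u$ defines a morphism of complexes $V_T\to V_T\times(\A^1-\{0\})$. It follows that the composition
\[M(V_T)\to M(A)\otimes M(T)\xrightarrow{\alpha\otimes u}C(1)[1]\]
factors through $(\alpha|_{V_T})(1)[1]$, which is $0$. Restricting to $M(A)\otimes N$ and using \eqref{eq.N}, we find that $\alpha(1)[1]=0$. By the cancellation theorem \cite{V2}, $\alpha=0$.
\end{proof}

\section{A criterion for invisibility}

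\begin{defn}
Let $\sZ\in\HI$, and let $U$ be a smooth affine $F$-variety. A section $s\in\sZ(U)$ is \emph{evanescent} if there are a neighbourhood $V$ of $U$ and a small subfield $k$ such that $s|_{V(t)}=0$ for all $t\in F-k$. The sheaf $\sZ$ is \emph{evanescent} if each of its sections over a function field is the germ of an evanescent section.
\end{defn}

\begin{lemma}\label{l.ev}
The evanescent sections form an additive subfunctor $\sP$ of $\sZ$ on the category of smooth affine varieties and finite correspondences. The sheaf $\sZ$ is evanescent if and only if it is the Nisnevich sheaf associated to $\sP$. A subsheaf of an evanescent sheaf is evanescent.
\end{lemma}

\begin{proof}
Taking fibre products of neighbourhoods, we see that $\sP(U)$ is a subgroup. Let $s$, $V$, $k$ be as in the definition, and let $\phi$ be a finite correspondence from $U'$ to $U$. By Lemma \ref{l.lift}, $\phi\times1$ lifts to an element of $c_{\A^1}(V',V)$ for some neighbourhood $V'$ of $U'$. Enlarge $k$ so that these data are defined over it. For $t\notin k$, flat base change gives a correspondence from $V'(t)$ to $V(t)$ above $\phi$. So $\phi^*s$ dies on $V'(t)$.

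The sheaf associated to $\sP$ is the image of $\bigoplus L(U)\to\sZ$, the sum being taken over all evanescent sections. It lies in $\HI$, so the second claim follows from Lemma \ref{l.HI} a). The last claim is clear.
\end{proof}

\begin{thm}\label{t.crit}
An evanescent torsion sheaf is invisible.
\end{thm}

\begin{proof}
We view $\DM^\eff$ as a full subcategory of $D(\NST)$. For a fixed $C$, say that a complex $B$ is \emph{orthogonal to $C$} if $\Hom(B,C[q])=0$ for all $q$. Such complexes form a localising subcategory. They are therefore stable under filtered direct limits of complexes: these are exact in $\NST$, so they are computed by the bar construction.

Let $\sZ$ be an evanescent torsion sheaf and $C$ a small object. As $\sZ$ is the filtered union of its evanescent subsheaves ${}_m\sZ$, we may assume that $m\sZ=0$. If $\sZ$ is orthogonal to $C/m$, then $m$ is both invertible and zero on $\Hom(\sZ,C[q])$. So we may also assume that $C$ is killed by $m$.

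Choose a resolution $P\to\sP$ by direct sums of representable functors, in the category of additive presheaves on smooth affine varieties and finite correspondences. After sheafification, $P$ becomes a resolution of $\sZ$ in $\NST$, by Lemma \ref{l.ev}. Call a subcomplex of $P$ \emph{finite} if it is the sum of finitely many of the given representable summands. Then $P$ is the filtered union of its finite subcomplexes. We claim:

\smallskip
$(*)$ \emph{Every finite $A\subset P$ is contained in a finite $A'\subset P$ such that $\Hom(A',C[q])\to\Hom(A,C[q])$ is zero for all $q$.}
\smallskip

Write $A=(U_n\to\dots\to U_0)$. The augmentation of $P$ restricts to a section $s\in\sP(U_0)$. Choose a neighbourhood $V_0$ of $U_0$ and a small field $k$ such that $s$ dies on $V_0(t)$ for all $t\notin k$. Enlarge $k$ so that $A$, $V_0$ and $C$ are defined over it. Pick $t\in F-k$, and extend $V_0$ to a complex $V$ by Proposition \ref{p.inj} a).

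The composition $V(t)\to A\to P\to\sP$ is $0$, and $V(t)$ is a bounded complex of representable functors. So $V(t)\to P$ is homotopic to $0$, through a homotopy with values in some finite $A'\supset A$. Hence the composition
\[\Hom(A',C[q])\to\Hom(A,C[q])\to\Hom(V(t),C[q])\]
is $0$. The second map is injective by Proposition \ref{p.inj} b). This proves $(*)$.

Now consider the unions $A_\infty$ of chains $A_1\subset A_2\subset\cdots$ of finite subcomplexes in which every inclusion is as in $(*)$. By the Milnor exact sequence, each $A_\infty$ is orthogonal to $C$. By $(*)$, these subcomplexes cover $P$. Any two of them, say $A_\infty$ and $B_\infty$, lie in a third one: build a chain $(E_n)$ by applying $(*)$ to $E_n+A_n+B_n$ at the $n$-th step. Thus $P$ is their filtered union, and is orthogonal to $C$.
\end{proof}

\section{Kawamata coverings: proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

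\subsection{Preparations}
By a \emph{good pair} $(X,D)$ we mean an equidimensional smooth projective variety $X$ with a strict normal crossing divisor $D=D_1+\dots+D_r$ which is the support of an effective ample divisor. The $D_i$ are smooth, but need not be connected. Note that $X-D$ is affine.

\begin{lemma}\label{l.kaw}
Let $(X,D)$ be a good pair and $U=X-D$. For every $m$, there is a neighbourhood $V$ of $U$ with the following property. For all but finitely many $t\in F$, there are a good pair $(X',D'_1+\dots+D'_r)$ and a finite morphism $\pi:X'\to X$ such that $\pi^*D_i=mD'_i$ for all $i$, and $V(t)\to U$ factors through $\pi^{-1}(U)$.
\end{lemma}

\begin{proof}
Let $d=\dim X$. Choose an ample line bundle $\sL$ and a section $a$ of $\sL$ with zero set $D$. Passing to a power, we may assume that all the $\sL^m(-D_i)$ are very ample. Let $s_i$ be the canonical section of $\sO(D_i)$. By Bertini's theorem, there are sections $h_{ij}$ of $\sL^m(-D_i)$, for $1\le j\le d$, such that $D+\sum\operatorname{div}(h_{ij})$ is reduced with strict normal crossings. Put
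\[h_{ij}(t)=(1-t)\,a^m/s_i+t\,h_{ij}.\]
The divisor $B=D+\sum\operatorname{div}(h_{ij}(t))$ is reduced with strict normal crossings for $t=1$, hence for all but finitely many $t$. For such $t$, let $X'$ be the normalisation of the covering of $X$ with equations
\begin{equation}\label{eq.kum}
y_{ij}^m=s_ih_{ij}(t),\qquad y_{ij}\in\sL.
\end{equation}

Let $\sO$ be the henselian local ring of $X$ at a closed point $x$, and let $x_1,\dots,x_n\in\sO$ be equations of the components of $B$ through $x$. Units of $\sO$ are $m$-th powers. If $x\in D_i$, one of the $h_{ij}(t)$ is a unit at $x$, since $d+1$ components of $B$ cannot meet. Hence the $s_ih_{ij}(t)$ generate the same group as $x_1,\dots,x_n$ modulo $m$-th powers. So $X'\times_X\Spec\sO$ is a disjoint union of copies of $\Spec\sO[x_1^{1/m},\dots,x_n^{1/m}]$.

This shows that $X'$ is smooth and that $\pi^*D_i=mD'_i$, where $\sum D'_i$ has strict normal crossings. The latter is the support of the ample divisor $\pi^*\operatorname{div}(a)$.

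Over $U$, put $z_{ij}=y_{ij}/a$ and $f_{ij}=s_ih_{ij}/a^m$. Then \eqref{eq.kum} becomes
\[z_{ij}^m=1-t+tf_{ij}.\]
With $t$ as a variable, these equations define a finite scheme over $U\times\A^1$. Let $V$ be the open subset where all the $z_{ij}$ and all the $1+z_{ij}+\dots+z_{ij}^{m-1}$ are invertible. It is affine and \'etale over $U\times\A^1$, and its zero fibre is given by $z_{ij}=1$. So $V$ is a neighbourhood of $U$. Finally, $V(t)$ is a smooth open subset of \eqref{eq.kum}, so it lifts to $X'$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
By Theorem \ref{t.crit}, it suffices to show that $\sZ=\sF/\sF_\nr$ is evanescent. Let $K$ be a function field and $s\in\sF(K)$. We must show that the image $\bar s$ of $s$ in $\sZ(K)$ is the germ of an evanescent section. As $\sZ(F)=0$, we may assume $K\ne F$. By additivity, we may assume that $s$ is killed by a prime power $m=l^\nu$.

By Gabber's theorem there are an extension $K'/K$ of degree prime to $l$, a smooth projective model $X$ of $K'$ and a strict normal crossing divisor $D$ on $X$ such that $s_{K'}\in\sF(X-D)$. Add a general hyperplane section $H$ to $D$. As $D+nH$ is ample for large $n$, we obtain a good pair, which we still call $(X,D)$.

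Take $V$, $t$ and $\pi:X'\to X$ as in Lemma \ref{l.kaw}. Apply Lemma \ref{l.ram} to the divisor cut out by $D_i$ on $X-\bigcup_{j\ne i}D_j$. Since $ms=0$, it shows that $\pi^*s_{K'}$ extends across the generic points of $D'_i$. By Lemma \ref{l.HI},
\[\pi^*s_{K'}\in\sF(X')=\sF_\nr(X').\]
So $\bar s_{K'}$ dies on $V(t)$ for all but finitely many $t$, and is evanescent.

By Lemma \ref{l.ev}, its transfer $[K':K]\,\bar s$ is the germ of an evanescent section. The same then holds for $\bar s$, because $[K':K]$ is prime to $m$.\qed

\subsection{Proof of Theorem \ref{T2}}
Part (i) is the case of Theorem \ref{T1} where $q=0$ and $C$ is a sheaf $\sG$, since any morphism $\sF_\nr\to\sG$ lands in $\sG_\nr$.

For the other parts we use the norm residue theorem \cite{V3}. It identifies $\Z/m(n)$ with $\tau_{\le n}R\alpha_*\mu_m^{\otimes n}$, where $\alpha$ is the projection of the \'etale site to the Nisnevich site.

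(ii) Let $C\in\DM^\eff_\gm$ be nonzero and killed by $m$. We must show that $R_\nr C\ne0$. If $X$ is smooth projective of dimension $d$, then
\[\sH^{-i}(M(X)/m)(K)=H^{2d-i}(X_K,\Z/m(d))=0\quad\text{for }i>2d,\]
where $\sH^{-i}(-)$ denotes a cohomology sheaf. These motives generate $\DM^\eff_\gm[1/p]$ as a thick subcategory \cite{Bo}. So $C/m$ is bounded below, and so is its direct summand $C$.

Let $\sF$ be the lowest nonzero cohomology sheaf of $C$. It is small and torsion, so $\sF_\nr\ne0$ by (i). As $R_\nr$ is left $t$-exact, $\sF_\nr$ is a cohomology sheaf of $R_\nr C$.

(iii) Write $M^\vee=\uHom(M,\Z)$ in $\DM$, and let $\sZ=\sH^n/\sH^n_\nr$. The category $\DM$ is generated by the $M(Y)(-j)$, for $Y$ smooth and $j\ge0$. By cancellation,
\[\DM(M(Y)(-j),\sZ^\vee[q])\simeq\DM^\eff(\sZ,\uHom(M(Y),\Z(j))[q]).\]
This group vanishes by Theorem \ref{T1}. So $\sZ^\vee=0$, and $\sH^n_\nr$ has the same dual as $\sH^n$. The choice of a primitive $m$-th root of unity gives, for $n\ge1$, an exact triangle
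\begin{equation}\label{eq.tau}
\Z/m(n)[n]\to\sH^n\to\Z/m(n-1)[n+1]\xrightarrow{+1},
\end{equation}
while $\sH^0=\Z/m$. Hence $\sH^n$ is dualisable, and is its own double dual.

(iv) By Theorem \ref{T1}, the group to be computed is $\DM^\eff(\sH^i,\sH^j[q])$. By \cite[Prop. 1.5]{KS2}, $\DM^\eff(\Z(n)[n],\sH^j[q])$ vanishes for $q\ne0$, and for $q=0$ it is $(\sH^j)_{-n}(F)=\sH^{j-n}(F)$. The latter group is $\Z/m$ if $j=n$ and $0$ otherwise. We conclude by \eqref{eq.tau}.\qed

\subsection{Proof of Theorem \ref{T3}}
We may assume $U$ connected. By the Jouanolou--Thomason device, we may also assume it affine.

Take the closure of $U$ in some $\P^N$, and let $H$ be its divisor at infinity. Let $\mu:X\to\bar U$ be a log resolution obtained by blowing up outside $U$. Some divisor $E$ supported on $D=X-U$ is $\mu$-ample. For large $n$, the divisor $n\mu^*H+E$ is ample and effective, with support $D$. So $(X,D)$ is a good pair.

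Write $D=D_1+\dots+D_r$. Apply Lemma \ref{l.kaw} $r$ times, to get a tower of good pairs
\[W=X^r\to X^{r-1}\to\dots\to X^0=X.\]
At each step, choose $t$ outside a small field which contains $k$ and over which the data of that step are defined. Put
\[U^a_j=X^a-(D^a_1\cup\dots\cup D^a_j),\]
so that $U^a_0=X^a$ and $U^a_r$ is the preimage of $U$. By Proposition \ref{p.inj} b), applied to complexes with one term, each map $H^*(U^a_r,C/m)\to H^*(U^{a+1}_r,C/m)$ is injective. It therefore suffices to factor $M(U^r_r)/m\to M(U)/m$ through $M(W)/m$.

By Lemma \ref{l.ram}, the projection $M(U^{a+1}_{r-a})/m\to M(U^a_{r-a})/m$ extends to a morphism
\[g_a:M(U^{a+1}_{r-a-1})/m\to M(U^a_{r-a})/m\qquad(0\le a<r).\]
The composition $g_0\circ\dots\circ g_{r-1}$ goes from $M(W)/m$ to $M(U)/m$, and its restriction to $M(U^r_r)/m$ is the projection.\qed

\section{Simple sheaves: proof of Theorem \ref{T4}}

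Let $\sS$ be a simple torsion sheaf; it is killed by a prime $l$. The constant sheaf $\Z/l$ is simple, because every nonempty $F$-variety has a rational point. So if $\sS(F)\ne0$, then $\sS\simeq\Z/l$. If $\sS_\nr=0$, then $\sS$ is invisible by Theorem \ref{T1}.

We may thus assume that $\sS$ is birational and that $\sS(F)=0$. By simplicity, Lemma \ref{l.ev} and Theorem \ref{t.crit}, it suffices to find one nonzero evanescent section.

Let $K$ be a function field of minimal transcendence degree $d$ such that $\sS(K)\ne0$. By Gabber's theorem and a transfer argument, we may assume $K=F(X)$ with $X$ smooth and projective. Pick $s\ne0$ in $\sS(K)=\sS(X)$. It defines a morphism $\underline{CH}_0(X)/l\to\sS$, which we write $z\mapsto s(z)$.

By Lemma \ref{l.rig} applied to $F\subset\bar K$, the section $s$ dies in a finite extension $K'$ of $K$. As $l\ne p$, we may take $K'$ separable, say $K'=K[y]/(P)$ with $P$ monic of degree $n$. Let $U\subset X$ be a dense affine open subset on which the coefficients of $P$ are regular. Let $Q\in F[y]$ be monic of degree $n$, with a simple root $c$. Consider the hypersurface
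\[Y=\{(1-t)Q(y)+tP(y)=0\}\subset U\times\A^1_t\times\A^1_y,\]
which is finite over $U\times\A^1$. Inverting $Q(y)/(y-c)$ and the $y$-derivative of its equation, we get a neighbourhood $V\subset Y$ of $U$. Let $\bar Y$ be the closure of $Y$ in $X\times\A^1\times\P^1$, and let $k$ be a small field over which all these schemes are defined.

\begin{lemma}\label{l.cusp}
Let $t\in F-k$. If $z\in CH_0(X_K)$ is the image of a zero-cycle on $\bar Y(t)_K$, then $s(z)=0$.
\end{lemma}

\begin{proof}
We first prove the same statement for $t=1$. It is enough to see that $s$ pulls back to $0$ at every point $w$ of $\bar Y(1)$. If $w$ lies over the generic point of $X$, its residue field is $K'$. Otherwise it lies over a point whose residue field has transcendence degree $<d$, and $\sS$ vanishes on such fields.

Now let $t\notin k$. We may assume that the zero-cycle is the generic fibre of an integral $d$-dimensional subvariety $\Gamma\subset X\times\bar Y(t)$. The relative Hilbert scheme of $X\times\bar Y\to\A^1$ is defined over $k$, and its irreducible components are projective over $\A^1$. A component containing $[\Gamma]$ dominates $\A^1$, since $t$ is transcendental over $k$. So it has a point above $1$.

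Hence the image of $\Gamma$ in $CH_d(X\times X)$ is algebraically equivalent to the image of a cycle on $X\times\bar Y(1)$. Algebraically trivial classes over $F$ are divisible by $l$. So $z$ is congruent modulo $l$ to the image of a zero-cycle on $\bar Y(1)_K$, and $s(z)=0$.
\end{proof}

Suppose that $s|_{V(t)}\ne0$ for some $t\notin k$. As $\sS$ is simple, $L(V(t))\to\sS$ is an epimorphism, hence is surjective on sections over $K$. But this map is zero on sections over $K$ by Lemma \ref{l.cusp}, while $\sS(K)\ne0$. This contradiction shows that $s|_U$ is evanescent, and proves the first assertion.

For the second, let $X$ be as in the theorem, and let $\sA$ be the kernel of the degree map $\underline{CH}_0(X)/l\to\Z/l$. It is a nonzero direct summand of $\underline{CH}_0(X)/l$, so it is generated by one section. By Zorn's lemma, it has a simple quotient $\sS$. We have $\sA(F)=0$, since zero-cycles of degree $0$ over $F$ form a divisible group. So $\sS(F)=0$, and $\sS$ is invisible.\qed

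\section{Proof of Theorem \ref{T5}}

By Koll\'ar \cite{Ko}, there is a smooth hypersurface $X\subset\P^4_\C$ on which the greatest common divisor $e$ of the degrees of curves is $>1$. Let $c:\Z(1)[2]\to M(X)$ be the class of a $1$-cycle of degree $e$. It lifts to a morphism $\tilde c$ with target $\nu^{\ge1}M(X)=\uHom(\Z(1),M(X))(1)$.

By \cite[\S 5.1]{KS2}, composition with $1$-cycles identifies the group of morphisms $\nu^{\ge1}M(X)\to\Z(1)[2]=\bG_m[1]$ with the group of integer-valued homomorphisms on $1$-cycles modulo algebraic equivalence. Let $\phi$ correspond to $\deg/e$, so that $\phi\circ\tilde c$ is the identity.

Suppose $R^2_\nr\sI(X)=0$. By the exact sequence of \cite[Prop. 2.2]{KS2},
\[H^1(X,\sI)\to\DM^\eff(\nu^{\ge1}M(X),\sI[1])\to R^2_\nr\sI(X),\]
the image of $\phi$ extends to $M(X)$. So the inclusion $\bG_m[1]\to\sI[1]$ factors through $c$. In particular, the map $c_*:\C^*\to H_1^S(X,\Z)$ to Suslin homology is injective.

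On the other hand, $\mu_e\subset\C^*$ is the image of $H_2^S(\Z(1)[2],\Z/e)$ under the Bockstein homomorphism. By \cite{SV}, $H_2^S(X,\Z/e)\simeq H_2(X(\C),\Z/e)=\Z/e$, and $c_*$ is given on these groups by the homology class of $c$. This class is $0$ modulo $e$. So $c_*$ kills $\mu_e$, a contradiction.\qed

\section{Questions and remarks}\label{s.q}

(1) Is $R_\nr$ fully faithful on torsion geometric motives? By Theorems \ref{T1} and \ref{t.crit}, it would suffice to show that $R^q_\nr\sF$ is evanescent for all $q>0$, when $\sF$ is small and killed by $m$.

(2) Our proofs need a parameter which is transcendental over a field of definition of the coefficients. Does Theorem \ref{T2} (iii) hold over $\bar\Q$?

(3) Merkurjev \cite{Me} showed that a smooth proper variety is universally $CH_0$-trivial if and only if its unramified elements are constant in every cycle module. We do not know whether the $R^q_\nr\sK_n$ and $R^q_\nr\sH^n$, taken over all field extensions, suffice for this purpose. Theorem \ref{T4} gives no counterexample: the sheaf of zero-cycles of a variety is small, and a nonzero small sheaf is never invisible.

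\end{document}
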